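\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}(\mu)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Smoothness in the Alt--Phillips problem by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that, for every exponent $\gamma\in(-2,2)$, minimizers of the Alt--Phillips functional have smooth free boundary near regular points. The previous proofs pass from $C^{1,\alpha}$ to $C^\infty$ through Schauder estimates for degenerate operators. We use only a Caccioppoli inequality, applied to finite differences of high order, and a first order ODE.
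\end{abstract}

\maketitle

\section{Introduction}

The Alt--Phillips functional is
\[
\mathcal J_\gamma(u):=\int_{B_1}\big(|\nabla u|^2+u^\gamma\mathbf 1_{\{u>0\}}\big)\,dx,\qquad \gamma\in(-2,2),
\]
where $B_1\subset\R^d$. A function $u\ge0$ in $H^1(B_1)$ with finite energy is a \emph{local minimizer} if $\mathcal J_\gamma(u)\le\mathcal J_\gamma(v)$ for all $v\ge0$ with $v-u\in H^1_0(B_1)$. We write $\Omega_u:=\{u>0\}$ and call $\partial\Omega_u\cap B_1$ the free boundary.

The exponents $\gamma=0$ and $\gamma=1$ give the Bernoulli problem and the obstacle problem. The $C^{1,\alpha}$ theory of the free boundary is due to Alt and Caffarelli \cite{AC} for $\gamma=0$, to Alt and Phillips \cite{AP} for $\gamma>0$ (see also \cite{DS1}), and to De Silva and Savin \cite{DS2} for $\gamma<0$. This note is about the step from $C^{1,\alpha}$ to $C^\infty$.

\subsection{The auxiliary function}
Following \cite{AP}, set
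\[
\beta:=\frac2{2-\gamma},\qquad s:=\beta\gamma=2(\beta-1)>-1,\qquad w:=\beta u^{1/\beta}.
\]
Then $\Omega_w=\Omega_u$, and in this set
\begin{equation}\label{e:density}
|\nabla u|^2+u^\gamma=\beta^{-s}w^s\big(|\nabla w|^2+1\big).
\end{equation}
The rescaling $u\mapsto r^{-\beta}u(x_0+r\,\cdot)$ preserves minimality and corresponds to $w\mapsto r^{-1}w(x_0+r\,\cdot)$. As usual, a free boundary point $x_0$ is \emph{regular} if, along a sequence $r\to0$, these rescalings of $w$ converge locally uniformly to $(x\cdot\nu)^+$ for some unit vector $\nu$.

\subsection{Smoothness at regular points}
We give a new proof of the following theorem of Carducci and Tortone \cite[Theorem 1.1]{CT}.

\begin{theorem}\label{t:main}
Let $\gamma\in(-2,2)$, and let $x_0$ be a regular free boundary point of a local minimizer $u$ of $\mathcal J_\gamma$. Then there is $r>0$ such that:
\begin{enumerate}
\item[(i)] $\partial\Omega_u\cap B_r(x_0)$ is a $C^\infty$ graph;
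\item[(ii)] $w=\beta u^{1/\beta}$ and $u/\dist(\cdot,\partial\Omega_u)^\beta$ belong to $C^\infty(\overline\Omega_u\cap B_r(x_0))$.
\end{enumerate}
\end{theorem}

The cases $\gamma=0,1$ are classical \cite{KN}. Smoothness was then obtained by Fotouhi and Koch \cite{FK} for $\gamma\in(1,2)$, by Allen, Kriventsov and Shahgholian \cite{AKS} for $\gamma\in(2/3,2)$, and by Restrepo and Ros-Oton \cite{RR} for $\gamma\in(0,2)$. For negative exponents there are two proofs.

The proof in \cite{CT} first revisits the improvement of flatness, using \cite{STV}, to reach a H\"older exponent $\alpha>-s$. It then performs a hodograph transform and bootstraps with the weighted Schauder estimates of Terracini, Tortone and Vita \cite{TTV}. The independent proof of Chen, Lan and Wu \cite{CLW} follows \cite{RR}: it develops boundary estimates for an operator with a Hardy potential, and combines them with \cite{TTV}. Zahl's recent work \cite{Z} on the fully nonlinear problem also rests on a degenerate Schauder estimate, obtained from a Liouville theorem.

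Our proof starts from the same $C^{1,\alpha}$ theorem as these works on the Alt--Phillips functional (Theorem \ref{t:known} below), with any exponent $\alpha>0$. From that point on it is self-contained. It uses no Schauder or $L^p$ estimate, no Liouville theorem, no barrier or blow-up argument, and no theory of weighted Sobolev spaces.

\subsection{A degenerate quasilinear equation}
Write $y=(y',t)\in\R^{d-1}\times\R$ and set
\[
Q_r:=B_r'\times[0,r),\qquad d\mu:=t^s\,dy.
\]
The cylinder $Q_r$ contains its bottom face. Thus functions in $C^1_c(Q_r)$ need not vanish on $\{t=0\}$, and $C^\infty(Q_r)$ means smoothness up to $\{t=0\}$. Since $s>-1$, we have $\mu(Q_1)<\infty$. The hodograph transform reduces Theorem \ref{t:main} to the next statement.

\begin{theorem}\label{t:quasi}
Let $s>-1$ and $\alpha\in(0,1)$. Let $E\subset\R^d$ be open and convex, and let $a\in C^\infty(E;\R^d)$ satisfy $Da(p)\xi\cdot\xi>0$ for all $p\in E$ and $\xi\ne0$. Suppose that $h\in C^{1,\alpha}(\overline Q_1)$, that $\nabla h(\overline Q_1)\subset E$, and that
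\begin{equation}\label{e:weak}
\int_{Q_1}a(\nabla h)\cdot\nabla\varphi\,d\mu=0\qquad\text{for all }\varphi\in C^1_c(Q_1).
\end{equation}
Then $h\in C^\infty(Q_1)$.
\end{theorem}

The idea is the following. Let $\delta$ be a tangential difference with step $z$. Then $\delta^kh$ solves a linear equation whose right-hand side is made of products of at least two differences of $\nabla h$, of total order $k$. Suppose that the differences of $\nabla h$ of some order $j$ are $O(|z|^\sigma)$ in $L^2(\mu)$, and take $k$ much larger than $j$. Each product then has either a factor of order at least $j$, or a great many factors. Since every factor is $O(|z|^\alpha)$, in both cases the product is $O(|z|^{\sigma+\alpha})$, and the Caccioppoli inequality improves $\sigma$ to $\sigma+\alpha$. The order of the differences grows much faster than $\sigma$, but this does no harm in a $C^\infty$ statement.

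Several ingredients are borrowed. The hodograph method is that of Kinderlehrer and Nirenberg \cite{KN}, and the transformed functional in Lemma \ref{l:hodo} is the one found in \cite{CT}. Recovering the normal derivatives from an ODE for the flux is an idea of \cite{TTV}, used in the quasilinear setting in \cite{CT}. Energy estimates for differences go back to Nirenberg \cite{N}, and Lemma \ref{l:marchaud} is a variant of Marchaud's theorem \cite{M}. That a quadratic remainder gains $\alpha$ derivatives is the principle behind Bony's paralinearization \cite{B}, and a gain of this kind is also used in \cite{RR}. Our contribution is the induction in Proposition \ref{p:diff}, which replaces the linear Schauder theory.

We do not recover the sharp $C^{k,\alpha}$ estimates of \cite[Theorem 1.2]{CT} for nonlinearities of finite smoothness, which Theorem \ref{t:main} does not need. Nor do we discuss the stability results of that paper.

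\subsection{Plan of the paper}
In Section \ref{s:hodo} we derive \eqref{e:weak} from minimality. Theorem \ref{t:quasi} is proved in Sections \ref{s:tang} and \ref{s:normal}, and Theorem \ref{t:main} in Section \ref{s:end}.

\section{\texorpdfstring{$C^\infty$}{Smooth} regularity near regular points}

The only result on free boundaries that we quote is the $\eps$-regularity theorem. See \cite{AC,D} for $\gamma=0$, \cite{AP,DS1} for $\gamma>0$, and \cite[Sections 6 and 7]{DS2} for $\gamma<0$.

\begin{theorem}\label{t:known}
Let $x_0$ be a regular free boundary point of a local minimizer $u$. Then there are $\alpha\in(0,1)$ and $r>0$ such that, in $B_r(x_0)$ and after a rotation, $\Omega_u$ is the region above a $C^{1,\alpha}$ graph. Moreover, $w\in C^{1,\alpha}(\overline\Omega_u\cap B_r(x_0))$, and $\nabla w$ is the inner unit normal on $\partial\Omega_u\cap B_r(x_0)$.
\end{theorem}

\begin{remark}
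The assertion on $w$ is often stated as $|w(x)-((x-\bar x)\cdot\nu_{\bar x})^+|\le C|x-\bar x|^{1+\alpha}$ for all free boundary points $\bar x$ near $x_0$, where $\nu_{\bar x}$ is the inner normal. The form above follows in the standard way. Let $\bar x$ be a free boundary point nearest to $x\in\Omega_u$, and $\rho:=|x-\bar x|$. In $B_{1/2}(\nu_{\bar x})$, the function $\rho^{-\beta}u(\bar x+\rho\,\cdot)$ and the half-space solution both solve $\Delta u=\frac\gamma2u^{\gamma-1}$, are bounded away from $0$, and differ by $O(\rho^\alpha)$. Interior estimates give $|\nabla w(x)-\nu_{\bar x}|+\rho|D^2w(x)|\le C\rho^\alpha$, and hence $\nabla w\in C^{0,\alpha}$ up to the boundary.
\end{remark}

\subsection{The equation in hodograph variables}\label{s:hodo}
We may assume that $x_0=0$ and $\nabla w(0)=e_d$. Extend $w|_{\overline\Omega_u}$ to a $C^{1,\alpha}$ function $W$ near $0$. Since $W$ increases in $x_d$ and vanishes on the free boundary, $w=W^+$ near $0$. The map $x\mapsto(x',W(x))$ has a local $C^{1,\alpha}$ inverse of the form
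\[
\Psi(y)=(y',h(y)).
\]
Let $Z:=B_1'\times(-1,1)$. After rescaling $u$, we may suppose that $u$ is a local minimizer in a ball containing $\Psi(\overline Z)$, and that
\begin{equation}\label{e:hodo}
h\in C^{1,\alpha}(\overline Z),\qquad h_t>0\quad\text{and}\quad w(\Psi(y))=t^+\quad\text{in }\overline Z.
\end{equation}
In particular, the free boundary in $\Psi(Z)$ is the graph of $h(\cdot,0)$.

\begin{lemma}\label{l:hodo}
The function $h$ satisfies the hypotheses of Theorem \ref{t:quasi} with
\[
E=\{p_d>0\},\qquad a=DF,\qquad F(p):=\frac{1+|p|^2}{p_d}.
\]
\end{lemma}

\begin{proof}
Ellipticity follows from
\[
D^2F(p)\xi\cdot\xi=\frac2{p_d}\Big|\xi'-\frac{\xi_d}{p_d}\,p'\Big|^2+\frac{2\xi_d^2}{p_d^3}.
\]
To prove \eqref{e:weak}, extend $\varphi\in C^1_c(Q_1)$ to a function in $C^1_c(Z)$. Put $h_\eps:=h+\eps\varphi$ and $\Psi_\eps(y):=(y',h_\eps(y))$. For small $|\eps|$ we have $\partial_th_\eps\ge c>0$, and $h_\eps=h$ near $\partial Z$. So $\Psi_\eps$ is a $C^1$ diffeomorphism of $Z$ onto $\Psi(Z)$. Define $w_\eps$ by $w_\eps(\Psi_\eps(y))=t^+$ in $\Psi(Z)$ and by $w_\eps=w$ elsewhere, and let $u_\eps:=(w_\eps/\beta)^\beta$. Then $u_0=u$, and $u_\eps=u$ outside a compact subset of $\Psi(Z)$.

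For $t>0$ we have $(\nabla w_\eps)\circ\Psi_\eps=(-\nabla_{y'}h_\eps,1)/\partial_th_\eps$, and the Jacobian of $\Psi_\eps$ is $\partial_th_\eps$. Hence, by \eqref{e:density},
\[
\int_{\Psi(Z)\cap\{u_\eps>0\}}\big(|\nabla u_\eps|^2+u_\eps^\gamma\big)\,dx=\beta^{-s}\int_{Q_1}F(\nabla h_\eps)\,d\mu<\infty .
\]
The truncations $(u_\eps-\tau)^+$, $\tau>0$, are locally Lipschitz in $\Psi(Z)$ and, by this identity, bounded in $H^1(\Psi(Z))$. So $u_\eps\in H^1$ is an admissible competitor. The right-hand side is therefore minimal at $\eps=0$, and differentiating in $\eps$ gives \eqref{e:weak}.
\end{proof}

\subsection{Tangential regularity}\label{s:tang}
In this subsection and the next, $a$ and $h$ are as in Theorem \ref{t:quasi}, and $p:=\nabla h$. For small $z\in\R^{d-1}$, let
\[
Tf(y)=T_zf(y):=f(y'+z,t),\qquad \delta=\delta_z:=T_z-I.
\]
We say that a family of functions $f_z$ is \emph{$O(|z|^\sigma)$ in $\Lloc$} if, for each $r<1$, there is $C$ such that $\|f_z\|_{L^2(Q_r,\mu)}\le C|z|^\sigma$ for all sufficiently small $z$. Since $\mu$ is invariant under tangential translations, this property is preserved by $T$, and hence by $\delta$. Constants never depend on $z$.

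We begin with the chain rule for differences.

\begin{lemma}\label{l:chain}
Let $A:=\int_0^1Da(p+\theta\,\delta p)\,d\theta$. For every $k\ge1$,
\[
\delta^k[a(p)]=A\,\delta^kp+R_k,
\]
where each component of $R_k$ is a finite sum of terms
\begin{equation}\label{e:term}
b(p,Tp,\dots,T^kp)\prod_{i=1}^mT^{l_i}\delta^{j_i}p_{\nu_i},\qquad m\ge2,\quad j_i\ge1,\quad j_1+\dots+j_m=k.
\end{equation}
Here $0\le l_i\le k$, $1\le\nu_i\le d$ and $b\in C^\infty(E^{k+1})$, and none of these depend on $z$.
\end{lemma}

\begin{proof}
We use the two identities
\[
\delta(fg)=f\,\delta g+\delta f\,Tg,\qquad \delta[b(P)]=\Big(\int_0^1Db(P+\theta\,\delta P)\,d\theta\Big)\delta P ,
\]
the second of which makes sense because $E$ is convex. It gives the case $k=1$, with $R_1=0$. Next,
\[
\delta(A\,\delta^kp)=A\,\delta^{k+1}p+\delta A\;T\delta^kp,
\]
and the last product consists of terms \eqref{e:term} of total order $k+1$ with $m=2$. Finally, when $\delta$ is applied to a term \eqref{e:term}, it either raises one $j_i$ by one, or falls on $b$ and creates a new factor $T^l\delta p_\nu$. The other factors are at most translated by $T$.
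\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{p:diff}
For every integer $n\ge1$, the difference $\delta^{n!}p$ is $O(|z|^{n\alpha})$ in $\Lloc$.
\end{proposition}

\begin{proof}
Since $p\in C^{0,\alpha}$, every difference $\delta^jp$ with $j\ge1$ is uniformly $O(|z|^\alpha)$. As $\mu(Q_1)<\infty$, this gives the case $n=1$. Assume the claim for $n$, so that
\begin{equation}\label{e:ind}
\delta^jp=O(|z|^{n\alpha})\quad\text{in }\Lloc\qquad\text{for every }j\ge n!\,.
\end{equation}
Set $k:=(n+1)!$ and $v:=\delta^kh$. The convex hull of $p(\overline Q_1)$ is a compact subset of $E$. Hence the coefficients $b$ in \eqref{e:term} are bounded, and $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\lambda|\xi|^2$ with $\lambda,\Lambda>0$ independent of $z$.

\smallskip
\noindent\textit{Step 1: $R_k$ and $v$ are $O(|z|^{(n+1)\alpha})$ in $\Lloc$.}
Consider a term \eqref{e:term}. If some $j_i\ge n!$, use \eqref{e:ind} for that factor and the uniform bound $O(|z|^\alpha)$ for the others, of which there is at least one. If all $j_i<n!$, then $m>k/n!=n+1$, and the uniform bound alone suffices. This proves the claim for $R_k$. As for $v$, we have
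\[
v(y)=\int_0^1z\cdot\big(\delta^{k-1}\nabla_{y'}h\big)(y'+\theta z,t)\,d\theta
\]
and $k-1\ge n!$. By \eqref{e:ind} and Minkowski's inequality, $v=O(|z|^{1+n\alpha})$ in $\Lloc$.

\smallskip
\noindent\textit{Step 2: the Caccioppoli inequality.}
Given $r<1$, fix $\eta\in C^1_c(Q_1)$ with $\eta=1$ on $Q_r$. Equation \eqref{e:weak} is invariant under tangential translations. So, for small $z$, we may take its $k$-th difference and test with the $C^1$ function $\eta^2v$. Since $\nabla v=\delta^kp$, Lemma \ref{l:chain} gives
\[
\int(A\nabla v+R_k)\cdot\big(\eta^2\nabla v+2\eta v\nabla\eta\big)\,d\mu=0.
\]
By ellipticity, Young's inequality and Step 1,
\[
\int_{Q_r}|\delta^kp|^2\,d\mu\le\int\eta^2|\nabla v|^2\,d\mu\le C\int\big(v^2|\nabla\eta|^2+\eta^2|R_k|^2\big)\,d\mu\le C|z|^{2(n+1)\alpha}.\qedhere
\]
\end{proof}

It remains to pass from differences to derivatives. This step does not involve the equation.

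\begin{lemma}\label{l:marchaud}
Let $f\in C^{0,\alpha}(\overline Q_1)$. Suppose that for every $\sigma>0$ there is $k\ge1$ such that $\delta^kf=O(|z|^\sigma)$ in $\Lloc$. Then all derivatives of $f$ in $y'$ exist and are continuous in $Q_1$.
\end{lemma}

\begin{proof}
Fix $r<1$ and an integer $N\ge1$. Let $D:=d+s^+$, and take the $k$ that corresponds to $\sigma:=N+ND/(2\alpha)$. For $y\in Q_r$ and small $\ell>0$, the cube $y+[0,\ell]^d$ lies in $Q_{(1+r)/2}$ and has $\mu$-measure at least $c\,\ell^D$. Comparing $\delta^kf(y)$ with its $\mu$-average over this cube, we get
\[
|\delta^kf(y)|\le C\ell^\alpha+C\ell^{-D/2}|z|^\sigma .
\]
The choice $\ell=|z|^{N/\alpha}$ yields $|\delta^k_zf|\le C|z|^N$ in $Q_r$.

Now take $\psi\in C^\infty_c(B_1')$ with $\int\psi=1$, and set
\[
S_\eps f:=f-\int(I-T_{\eps z})^kf\;\psi(z)\,dz=\int T_{\eps z}f\;\kappa(z)\,dz,\qquad
\kappa(z):=\sum_{j=1}^k(-1)^{j+1}\binom kj j^{1-d}\psi(z/j).
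\]
The first expression shows that $|S_\eps f-f|\le C\eps^N$ in $Q_r$. The second shows that $S_\eps$ is a convolution in $y'$, at scale $\eps$, with a smooth compactly supported kernel of integral one. Convolutions commute, so
\[
S_\eps^2f-S_{\eps/2}^2f=(S_\eps+S_{\eps/2})\big(S_\eps f-S_{\eps/2}f\big).
\]
Differentiating the outer kernels, we see that the $y'$-derivatives of order $m$ of this function are $O(\eps^{N-m})$, locally uniformly in $Q_r$. For $m<N$ these bounds are summable over dyadic $\eps$. Since $S_\eps^2f\to f$ locally uniformly, the $y'$-derivatives of $f$ of order less than $N$ exist and are continuous in $Q_r$. As $r$ and $N$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Normal regularity}\label{s:normal}
For $m\ge0$, let $X_m$ be the set of continuous functions $f$ on $Q_1$ whose distributional derivatives $\partial_t^j\partial_{y'}^\omega f$ in $\{t>0\}$ extend continuously to $Q_1$, for all $j\le m$ and all multi-indices $\omega$. The class $X_m$ is closed under differentiation in $y'$ and, by the chain rule, under composition with smooth functions of several variables. Moreover, $f\in X_{m+1}$ if and only if $f,\partial_tf\in X_m$.

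\begin{proof}[Proof of Theorem \ref{t:quasi}]
By Proposition \ref{p:diff} and Lemma \ref{l:marchaud}, $\nabla h\in X_0$. It suffices to show that $\nabla h\in X_m$ implies $\nabla h\in X_{m+1}$. So assume that $\nabla h\in X_m$, and set
\[
q:=a_d(\nabla h)\in X_m,\qquad g:=-\sum_{i<d}\partial_i\big[a_i(\nabla h)\big]\in X_m .
\]
Test \eqref{e:weak} with products $\psi(y')\chi(t)$ and integrate by parts in $y'$. For every $y'\in B_1'$ and $\chi\in C^1_c([0,1))$, we obtain
\[
0=\int_0^1t^s\big(q\chi'+g\chi\big)\,dt=\int_0^1\Big(t^sq(y',t)-\int_0^t\tau^sg(y',\tau)\,d\tau\Big)\chi'(t)\,dt .
\]
Since $\chi(0)$ is free, $\chi'$ can be any function in $C_c((0,1))$. Therefore $t^sq=\int_0^t\tau^sg\,d\tau$, and so
\[
\partial_tq=g-\frac{s\,q}t=g-s\int_0^1\theta^sg(y',\theta t)\,d\theta .
\]
As $\theta^s$ is integrable, we may differentiate under the integral sign, and the right-hand side belongs to $X_m$. Hence $q\in X_{m+1}$. Also $\nabla_{y'}h\in X_{m+1}$, because $\partial_t\nabla_{y'}h=\nabla_{y'}h_t\in X_m$.

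Finally, ellipticity gives $\partial_da_d>0$ in the convex set $E$. Thus $\xi\mapsto(\xi',a_d(\xi))$ is a smooth diffeomorphism of $E$ onto an open set. If $\Theta$ is its inverse, then $\nabla h=\Theta(\nabla_{y'}h,q)\in X_{m+1}$.
\end{proof}

\subsection{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $h$ and $\Psi$ be as in \eqref{e:hodo}. By Lemma \ref{l:hodo} and Theorem \ref{t:quasi}, $h\in C^\infty(Q_1)$. Near $x_0$ the free boundary is the graph of $h(\cdot,0)$, which proves (i).

Since $h_t>0$, the map $\Psi$ is a diffeomorphism, smooth up to $\{t=0\}$, from $Q_1$ onto a relative neighborhood of $x_0$ in $\overline\Omega_u$. The function $w$ is the last component of its inverse, so it is smooth up to the free boundary.

By (i), near $x_0$ we have smooth normal coordinates $x=\bar x+\rho\,\nu_{\bar x}$, where $\bar x\in\partial\Omega_u$, $\nu_{\bar x}$ is the inner normal, and $\rho=\dist(x,\partial\Omega_u)$. The function
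\[
\frac{w(x)}\rho=\int_0^1\nabla w(\bar x+\theta\rho\,\nu_{\bar x})\cdot\nu_{\bar x}\,d\theta
\]
is smooth up to $\{\rho=0\}$, where it equals $1$. Hence $u/\rho^\beta=\beta^{-\beta}(w/\rho)^\beta$ is smooth as well, which proves (ii).
\end{proof}

\begin{remark}[Solutions that are not minimizers]
The proof also covers the regular solutions of \cite[Definition 2.1]{CT}. These satisfy the conclusion of Theorem \ref{t:known} for some $\alpha>-s$, and solve $2w\Delta w=s(1-|\nabla w|^2)$ in $\Omega_w$. We only need to check \eqref{e:weak}. We have $DF(\nabla h)=(-2\nabla_{x'}w,\,1-|\nabla w|^2)\circ\Psi$, while $\partial_t=w_d^{-1}\partial_{x_d}$ and $\partial_{y_i}=\partial_{x_i}-w_iw_d^{-1}\partial_{x_d}$ for $i<d$. Thus, for $t>0$,
\[
\dive\big(t^sDF(\nabla h)\big)=t^s\Big(-2\Delta w+s\,\frac{1-|\nabla w|^2}w\Big)\circ\Psi=0 .
\]
The flux through $\{t=\eps\}$ is $\eps^s(1-|\nabla w|^2)\circ\Psi=O(\eps^{s+\alpha})$. Integrating by parts in $\{t>\eps\}$ and letting $\eps\to0$ gives \eqref{e:weak}.
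\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS} M. Allen, D. Kriventsov, H. Shahgholian, \emph{The free boundary for semilinear problems with highly oscillating singular terms}, J. Lond. Math. Soc. (2025).

\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. \textbf{325} (1981), 105--144.

\bibitem{AP} H. W. Alt, D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. \textbf{368} (1986), 63--107.

\bibitem{B} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{CT} M. Carducci, G. Tortone, \emph{Smoothness and stability in the Alt--Phillips problem}, Math. Ann., doi:10.1007/s00208-026-03332-9. Statements are numbered as in arXiv:2507.10336 (July 2025).

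\bibitem{CLW} L. Chen, J. Lan, Y. Wu, \emph{$C^\infty$ regularity of the Alt--Phillips functional for negative powers}, arXiv:2604.15863 (2026).

\bibitem{D} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{DS1} D. De Silva, O. Savin, \emph{On certain degenerate one-phase free boundary problems}, SIAM J. Math. Anal. \textbf{53} (2021), 649--680.

\bibitem{DS2} D. De Silva, O. Savin, \emph{The Alt--Phillips functional for negative powers}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2203.07123.

\bibitem{FK} M. Fotouhi, H. Koch, \emph{Higher regularity of the free boundary in a semilinear system}, Math. Ann. \textbf{388} (2024).

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{M} A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}, J. Math. Pures Appl. \textbf{6} (1927), 337--425.

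\bibitem{N} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{RR} D. Restrepo, X. Ros-Oton, \emph{$C^\infty$ regularity in semilinear free boundary problems}, arXiv:2407.20426 (2024).

\bibitem{STV} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part I: even solutions}, Comm. Partial Differential Equations \textbf{46} (2021), 310--361.

\bibitem{TTV} S. Terracini, G. Tortone, S. Vita, \emph{Higher order boundary Harnack principle via degenerate equations}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2301.00227.

\bibitem{Z} A. Zahl, \emph{Free boundary regularity for non-convex fully nonlinear Alt--Phillips problems}, arXiv:2608.01508 (2026).

\end{thebibliography}

\end{document}
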